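\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{remmark}{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title{Degenerate diffusion in a shear flow:\\ traveling waves and the question of corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\footnotesize {\bf Abstract: } We study traveling waves of the porous medium equation in a periodic shear flow. For each positive speed there is exactly one wave, up to translation. Above the critical speed of Monsaingeon, Novikov and Roquejoffre, we prove that the pressure is non-degenerate and that the free boundary is smooth. Thus the corners suggested by numerical simulations do not exist. The threshold is sharp: below it the free boundary is unbounded, and at the critical speed a true corner appears for a class of flows containing the cosine profile.}
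\end{quote}

\section{\large{Introduction}}

Let $m>1$ and $d\geq1$, and let $\alpha$ be a Lipschitz function with zero mean on the torus $\T^d=\R^d/\Z^d$. This paper concerns the porous medium equation in a shear flow,
\begin{equation}\label{evol}
\rho_t+\alpha(y)\rho_x=\Delta(\rho^m),\qquad (x,y)\in\mathcal C:=\R\times\T^d .
\end{equation}
A traveling wave of speed $c>0$ is a solution of the form $\rho(x+ct,y)$ which invades a vacuum located at $x=-\infty$. Its profile solves
\begin{equation}\label{profile}
\Delta(\rho^m)=\partial_x(b\rho),\qquad b(y):=c+\alpha(y).
\end{equation}
In terms of the pressure $u=\frac{m}{m-1}\rho^{m-1}$ the equation reads
$$
(m-1)u\Delta u+|Du|^2=b\,u_x .\leqno\mbox{(TW)}
$$
We write $\Omega(u)=\{u>0\}$ for the positive phase and $\Gamma(u)=\partial\Omega(u)$ for the free boundary.

When $\alpha\equiv0$ the wave is $u=cx_+$, the basic model for a moving free boundary (see \cite{V}). Without drift, Lipschitz non-degenerate free boundaries are known to be smooth by \cite{CVW}, \cite{CW} and \cite{Ko}; see also \cite{DH} and the recent paper \cite{LWZ}.

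For general $\alpha$, Monsaingeon, Novikov and Roquejoffre \cite{MNR} constructed a wave for every speed
$$
c>c_*:=-\min\alpha .
$$
Its pressure is Lipschitz, monotone in $x$ and asymptotic to $cx$, and $\Omega(u)=\{x>I(y)\}$ for a bounded upper semicontinuous function $I$. They obtained the Lipschitz continuity of $I$ only under a non-degeneracy hypothesis on the pressure. This hypothesis was left open, and so was the optimality of $c_*$. The computations of Monsaingeon \cite{M} support non-degeneracy, but they also suggest that Lipschitz regularity is the best possible: for some exponents the free boundary appears to have corners. Kim and Zhang \cite{KZ} then developed a $C^{1,\gamma}$ theory for equations with drift (see \cite{Z} for the Hele-Shaw flow). They showed that certain time-dependent solutions of \eqref{evol} have no corners at finite times. Their estimates are not uniform in time, and they left open whether the wave itself has corners.

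We answer these three questions. Our perturbation and barrier arguments resemble those of Kim and Lei \cite{KL}. They absorb the spatial variation of a drift by a sup-convolution combined with a multiplicative correction, and then control the free boundary with local barriers in the hyperbolic scaling. In \cite{KL} the radius of the convolution changes with time, which a stationary profile does not allow. We observe that if $u_x\geq0$ and $b>0$, then the multiplicative correction alone pays for the error, so the radius can be kept fixed (Proposition \ref{perturb}). The wave can therefore be compared with its own sup-convolution. From the resulting cone of monotonicity we pass to non-degeneracy in the spirit of \cite{CVW}, and then to smoothness in the hodograph variables of \cite{Ko}.

Waves are defined precisely in Definition \ref{def}; those of \cite{MNR} are included. For $y\in\T^d$, $|y|$ is the distance to $\Z^d$.

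\begin{mainthm}
For every $c>0$ there is a wave of speed $c$, and it is unique up to translation in $x$. Its pressure is nondecreasing in $x$, and $\Omega(u)=\{x>I(y)\}$ for a function $I:\T^d\to[-\infty,\infty)$. Further:
\begin{itemize}
\item[(a)] Let $c>c_*$. Then $I$ is bounded and $\inf_{\Omega(u)}u_x>0$. For some $\gamma>0$, $I\in C^{1,\gamma}(\T^d)$ and $u$ is $C^{1,\gamma}$ up to $\Gamma(u)$. If $\alpha\in C^\infty$, then $I\in C^\infty(\T^d)$ and $u\in C^\infty(\overline{\Omega(u)})$.
\item[(b)] If $c<c_*$, then $I=-\infty$ on $\{b<0\}$. If $c=c_*$, then either $I$ is unbounded or $\inf_{\Omega(u)}u_x=0$.
\item[(c)] Let $c=c_*$. Suppose that $\alpha$ is even in each $y_j$ and nondecreasing in $y_j\in[0,\frac12]$, and that for some $\Lambda\geq1$
\begin{equation}\label{quadratic}
\Lambda^{-1}|y|^2\leq\alpha(y)-\alpha(0)\leq\Lambda|y|^2 .
\end{equation}
Then $I$ is bounded and has a corner at $y=0$:
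$$
C^{-1}|y|\leq I(y)-I(0)\leq C|y|\quad\hbox{on }\T^d .
$$
\end{itemize}
\end{mainthm}

\begin{remmark}
1. Part (a) excludes corners for all $m>1$, in all dimensions and for flows of any amplitude. Our constants are not uniform as $m\to1$, where (TW) formally becomes a first order equation. We suspect that the corners in \cite{M} are points of very large curvature.

2. Part (c) applies to $\alpha=-\sum_j\cos2\pi y_j$. The corner points into the vacuum and sits on the streamline that is at rest in the frame of the wave. We do not know whether the symmetry and monotonicity of $\alpha$ are needed for it.
\end{remmark}

\section{Traveling Waves}

In this section we prove a comparison principle, deduce existence and uniqueness of waves, and collect the barriers used later. For $c>c_*$, existence, monotonicity and the asymptotic slope are due to \cite{MNR}. We give independent proofs, since we need all speeds.

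\subsection{Definition and Basic Properties}

Throughout, $c>0$. To a density $\rho$ we associate its pressure $u$ and the function $v=\rho^m$. We set $\sigma=\frac1{m-1}$, so that $\rho$ is a constant multiple of $u^\sigma$, $v=\frac{m-1}{m}\rho u$, and $Dv=\rho Du$. Functions on $\mathcal C$ are also regarded as periodic functions on $\R^{d+1}$.

\begin{defn}\label{def}
A continuous function $\rho\geq0$ on an open set is a {\it subsolution} if $v\in H^1_{loc}$ and $\Delta v\geq\partial_x(b\rho)$ in distributions. {\it Supersolutions} and {\it solutions} are defined with $\leq$ and $=$. We use the same words for the pressure $u$. A {\it wave} is a solution $\rho\not\equiv0$ in $\mathcal C$ such that $\max_y\rho(x,y)\to0$ as $x\to-\infty$.
\end{defn}

For a continuous distributional solution, the Calder\'on--Zygmund estimates bound $v$ in $W^{1,q}_{loc}$ for all $q<\infty$. Hence the condition $v\in H^1_{loc}$ is automatic, and locally bounded families of solutions are precompact for locally uniform convergence. In $\Omega(u)$ a solution is $C^{2,\gamma}_{loc}$ for all $\gamma<1$, and
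\begin{equation}\label{nondiv}
\Delta v=\frac{b}{(m-1)u}\,v_x .
\end{equation}
By the strong maximum principle, a solution which attains a positive maximum in a connected open set is constant there.

We often use the Harnack inequality \cite[Theorem 8.20]{GT}: if $w\geq0$ is a weak solution of $\Delta w=\partial_x(\theta w)$ in $B_{4r}$ and $|\theta|\leq\Theta/r$, then $\sup_{B_r}w\leq C(d,\Theta)\inf_{B_r}w$.

\begin{lemma}\label{harnack}
There is $C_H=C_H(m,d)$ such that every solution in $B_{4r}$ satisfies
$$
\sup_{B_r}u\leq C_H\Big(\inf_{B_r}u+r\sup_{B_{4r}}|b|\Big).
$$
\end{lemma}
\begin{proof}
Let $k>(r\sup_{B_{4r}}|b|)^{\sigma+1}$. Then $w=v+k$ solves $\Delta w=\partial_x(\theta w)$ with $\theta=bv^{1/m}/(v+k)$, and $|\theta|\leq|b|k^{1/m-1}\leq1/r$. Apply the Harnack inequality to $w$, raise the result to the power $\frac{m-1}{m}=\frac1{\sigma+1}$, and let $k$ decrease to its lower bound.
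\end{proof}

For a solution which is defined for all $y\in\T^d$, put
$$
V(x)=\int_{\T^d}v\,dy,\qquad M(x)=\max_{\T^d}v(x,\cdot),\qquad F=V'(x)-\int_{\T^d}b\rho\,dy .
$$
Integrating \eqref{profile} in $y$ shows that the {\it flux} $F$ is constant.

\begin{lemma}\label{flux}
Let $\rho$ be a solution in $(-\infty,X)\times\T^d$, where $X\leq\infty$.
\begin{itemize}
\item[(i)] If $M\to0$ as $x\to-\infty$, then $F=0$ and $M$ is nondecreasing.
\item[(ii)] If $M$ has a finite positive limit as $x\to-\infty$ or as $x\to+\infty$, then $F<0$.
\item[(iii)] If $F=0$, then $V^{1/(\sigma+1)}$ is Lipschitz with constant $\sup|b|$, and $u(x,y)\leq C(1+V(x)^{1/(\sigma+1)})$ for $x<X-4\sqrt d$. Here $C$ depends only on $m$, $d$ and $\sup|b|$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $F=V(x+1)-V(x)-\int_x^{x+1}\int b\rho$. Letting $x\to-\infty$ gives $F=0$ in (i), and the monotonicity of $M$ follows from the maximum principle. In (ii), let $M_0$ be the limit. A sequence of translates of $v$ converges to a solution in $\mathcal C$ which attains its maximum $M_0$, and is therefore constant. Hence $F=-cM_0^{1/m}$. In (iii), Jensen's inequality gives $|V'|\leq\sup|b|\,V^{1/m}$, and the bound on $u$ is Lemma \ref{harnack} with $r=\sqrt d$.
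\end{proof}

\begin{lemma}\label{infinity}
For every wave, $u-cx$ converges to a constant and $Du\to(c,0)$ as $x\to+\infty$, uniformly in $y$.
\end{lemma}
\begin{proof}
1. By Lemma \ref{flux}, $F=0$ and $M\to\infty$ as $x\to+\infty$. Part (iii) of the same lemma then gives $V\to\infty$, as well as
\begin{equation}\label{growth}
\rho(x',y')\leq C\big(1+V(x)^{1/(\sigma+1)}+|x-x'|\big)^{\sigma}\quad\hbox{for all }x,x',y'.
\end{equation}
The Green function of $\Delta$ on $\mathcal C$, acting on functions with zero mean in $y$, is
$$
-\sum_{k\in\Z^d\setminus\{0\}}\frac{e^{-2\pi|k||x|}}{4\pi|k|}\,e^{2\pi ik\cdot y}.
$$
Its $x$-derivative $\mathcal K$ is odd in $x$, and $e^{|x|}\mathcal K\in L^1(\mathcal C)$. We have
\begin{equation}\label{green}
v-V=\mathcal K*(b\rho),
\end{equation}
because the difference of the two sides is harmonic, has zero mean in $y$ and grows at most polynomially. With \eqref{growth} this gives $|v-V|\leq CV^{1/m}$ for large $x$. Therefore $V'=(c+o(1))V^{1/m}$, and $V$ is comparable to $x^{\sigma+1}$.

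2. It follows that, for large $x$ and all $x',y'$,
$$
|\rho(x',y')-V(x)^{1/m}|\leq Cx^{\sigma-1}(1+|x-x'|)^{\sigma+1}.
$$
Here we use step 1 if $|x-x'|\leq x/2$, and \eqref{growth} otherwise. Since $\mathcal K$ is odd in $x$, we may subtract the constant $V(x)^{1/m}$ from $\rho$ in \eqref{green}. We obtain $|v-V|\leq Cx^{\sigma-1}$, that is, $v/V=1+O(x^{-2})$. Thus $U:=(\sigma+1)V^{1/(\sigma+1)}$ satisfies
$$
U'=\int b\,(v/V)^{1/m}dy=c+O(x^{-2}),\qquad u-U=O(x^{-1}),
$$
and the first assertion follows.

3. Let $\ell$ be the tangent line to $V$ at a large point $x_0$. For $|x-x_0|\leq1$, step 2 gives $v-\ell=O(x_0^{\sigma-1})$, and \eqref{nondiv} gives
$$
\Delta(v-\ell)=O(x_0^{-1})\,\partial_x(v-\ell)+O(x_0^{\sigma-1}).
$$
By interior estimates, $D(v-\ell)=O(x_0^{\sigma-1})$ at $x=x_0$. Since $Du=Dv/\rho$ and $V'/\rho\to c$, the second assertion follows.
\end{proof}

\subsection{Comparison Principle}

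\begin{thm}\label{cp}
Let $\omega=\omega_1\times\dots\times\omega_d$, where each $\omega_j$ is the circle or an open arc, and let $G=(-\infty,X)\times\omega$ with $X<\infty$. Let $\rho_1$ be a subsolution and $\rho_2$ a supersolution in $G$, both continuous in $\overline G$. Suppose that $\rho_1\to0$ uniformly as $x\to-\infty$, and that $\rho_1\leq\rho_2$ on $\partial G$. Then $\rho_1\leq\rho_2$ in $G$ in each of the following cases:
\begin{itemize}
\item[(i)] $b\geq0$ in $\omega$;
\item[(ii)] $\omega=\T^d$, $\rho_1$ is a solution, and $\rho_1<\rho_2$ on $\{x=X\}$.
\end{itemize}
\end{thm}
\begin{proof}
1. Let $w=(v_1-v_2)_+$ and $\varrho=(\rho_1-\rho_2)_+$. We first prove the Kato inequality
\begin{equation}\label{kato}
\Delta w\geq\partial_x(b\varrho)\quad\hbox{in }G.
\end{equation}
We double the variable $x$, as in \cite{C}. Let $0\leq\varphi\in C_c^\infty(G)$ and $H_\e(s)=\min\{s_+/\e,1\}$. For small $h$, the translate $\rho_2^h=\rho_2(x+h,y)$ is a supersolution near the support of $\varphi$. Subtract the inequalities for $\rho_1$ and $\rho_2^h$, test with $\varphi H_\e(v_1-v_2^h)$, and drop the term containing $|D(v_1-v_2^h)|^2$. This gives
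$$
\int H_\e(v_1-v_2^h)\Big[D(v_1-v_2^h)\cdot D\varphi-b(\rho_1-\rho_2^h)\varphi_x\Big]\leq E_\e(h),
$$
where
$$
E_\e(h)=\int b\varphi\,k_\e(v_1,v_2^h)\,\partial_x(v_1-v_2^h),\qquad k_\e(s,s')=H_\e'(s-s')\big(s^{1/m}-(s')^{1/m}\big).
$$
The primitives $\int_0^sk_\e(\tau,s')d\tau$ and $\int_0^{s'}k_\e(s,\tau)d\tau$ lie in $[0,\e^{1/m}]$.

Integrate $E_\e(h)$ against a mollifier $\eta(h)$, and use $x$ and $x'=x+h$ as independent variables. Evaluate the two primitives at $(s,s')=(v_1(x,y),v_2(x',y))$. Then $k_\e\,\partial_xv_1$ is the $x$-derivative of the first, and $k_\e\,\partial_{x'}v_2$ is the $x'$-derivative of the second. Since $b$ depends only on $y$, integration by parts gives $\int\eta E_\e\,dh=O(\e^{1/m})$ for fixed $\eta$. Letting $\e\to0$ and then $\eta\to\delta_0$, we get $\int(w\Delta\varphi+b\varrho\varphi_x)\geq0$, which is \eqref{kato}.

2. Let $W(x)=\int_\omega w\,dy$ and $R(x)=\int_\omega b\varrho\,dy$. Test \eqref{kato} with $\varphi(x)\psi(y)$, where $\psi$ is the product, over those $\omega_j$ which are arcs, of the functions
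$$
\min\{1,(\operatorname{dist}(y_j,\partial\omega_j)-\tau)_+/\delta\}.
$$
The positive part of $\Delta\psi$ has mass $O(1/\delta)$ and lies within distance $\tau$ of $\partial\omega$, where $w$ is small. Letting $\tau\to0$ and then $\delta\to0$, we find that $J:=W'-R$ is nondecreasing. Since $W$ and $R$ tend to zero at $-\infty$, so does $J$. Hence $J\geq0$.

In case (i) we conclude that $W'\geq R\geq0$. Since $W\geq0$ and $W(X)=0$, we get $W\equiv0$.

3. In case (ii), $J$ vanishes near $X$, so $J\equiv0$. Hence equality holds in \eqref{kato}. In $\{\rho_1>0\}$ we can write $\varrho=\theta w$ with $0\leq\theta\leq v_1^{1/m-1}$. By the Harnack inequality, on each component of $G\cap\{\rho_1>0\}$ either $w\equiv0$ or $w>0$. A component of the second kind stays away from $\{x=X\}$, so $\rho_1$ tends to zero at its boundary and at infinity. This contradicts the strong maximum principle. Thus $w\equiv0$.
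\end{proof}

\subsection{Existence and Uniqueness}

\begin{thm}\label{exist}
For every $c>0$ there is a wave, unique up to translation in $x$. It is nondecreasing in $x$.
\end{thm}
\begin{proof}
1. Fix $l>0$ and $N>1$, and let $T(s)=\min\{s_+,N\}^{1/m}$. By the $W^{1,q}$ estimates and Schauder's fixed point theorem, there is a continuous weak solution of
$$
\Delta v=\partial_x(bT(v))\hbox{ in }(-l,0)\times\T^d,\qquad v(-l,\cdot)=0,\quad v(0,\cdot)=N .
$$
It is harmonic in $\{v<0\}$ and in $\{v>N\}$, so $0\leq v\leq N$ and $v^{1/m}$ is a solution. Its flux is $V'(-l)\geq0$, and $M$ is nondecreasing by the maximum principle.

Let $l\to\infty$ along a subsequence. We obtain a solution in $\{x<0\}$ with $v(0,\cdot)=N$, $F\geq0$ and $M$ nondecreasing. By Lemma \ref{flux}, $M\to0$ at $-\infty$ and $F=0$.

2. Translate this solution so that $V(0)=1$, and let $N\to\infty$. By Lemma \ref{flux}(iii), the domains exhaust $\mathcal C$ and the solutions are locally uniformly bounded. A subsequence converges to a solution in $\mathcal C$ with $V(0)=1$, $F=0$ and $M$ nondecreasing. By Lemma \ref{flux}(ii) it is a wave.

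3. Let $u_1,u_2$ be waves, translated so that $u_i-cx\to0$ at $+\infty$ (Lemma \ref{infinity}). For $s>0$ we have $u_1(X-s,\cdot)<u_2(X,\cdot)$ for all large $X$. Theorem \ref{cp}(ii) gives $u_1(x-s,y)\leq u_2(x,y)$ in $\mathcal C$. This proves both uniqueness and monotonicity.
\end{proof}

From now on $u$ denotes the wave of speed $c$. Since it is monotone in $x$ and positive for large $x$, we have $\Omega(u)=\{x>I(y)\}$, where $I:\T^d\to[-\infty,\infty)$ is bounded from above.

\subsection{Construction of barriers}

The first statement is a stationary analogue of the perturbation argument of \cite{KL}. Let $L$ be the Lipschitz constant of $\alpha$.

\begin{prop}\label{perturb}
(i) Let $\tilde u$ be nondecreasing in $x$ and solve the equation with a coefficient $\tilde b(y)$ in place of $b$. Then $\tilde u$ is a subsolution where $\tilde b\geq b$, and a supersolution where $\tilde b\leq b$.

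(ii) Suppose that $b_0:=\min b>0$. Then for $\e>0$, $|h|\leq\e$ and $s\in\R$, the function
$$
(1+L\e/b_0)\,u(x-s,y+h)
$$
is a subsolution in $\mathcal C$.
\end{prop}
\begin{proof}
For (i), note that $\Delta\tilde v-\partial_x(b\tilde\rho)=(\tilde b-b)\tilde\rho_x$ and that $\tilde\rho_x$ is a nonnegative measure. For (ii), let $\lambda=1+L\e/b_0$. Multiplying $u$ by $\lambda$ multiplies $\rho$ by $\lambda^\sigma$ and $v$ by $\lambda^{\sigma+1}$. Hence the given function solves the equation with coefficient
$$
\lambda b(y+h)\geq b(y+h)+L\e\geq b(y),
$$
and (i) applies.
\end{proof}

The next lemma says that the wave cannot advance against the flow unless its pressure grows linearly.

\begin{lemma}\label{barrier}
Let $0<\theta\leq1$ and $0<\theta r<\frac12$, and let $\omega$ be the cube with center $y_0$ and side $2\theta r$. Suppose that $b\geq\beta>0$ in $\omega$, that $u(x_0-r,\cdot)=0$ in $\omega$, and that $u(x_0,y_0)>0$. Then
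$$
\max_{\overline\omega}u(x_0+r,\cdot)\geq\delta\beta r,\qquad\hbox{where }\delta=\delta(m,d,\theta)>0 .
$$
\end{lemma}
\begin{proof}
Define $\delta$ by $\delta^{-1}=1+\theta^{-2}\big(16d+4d(1+2d)(m-1)\big)$, and let
$$
q=\delta\beta\Big(x-x_0+\frac{2|y-y_0|^2}{\theta^2r}\Big)_+\quad\hbox{in }G=(-\infty,x_0+r)\times\omega .
$$
Where $q>0$ we compute
$$
(m-1)q\Delta q+|Dq|^2\leq\delta\beta^2\leq b\,q_x .
$$
The field $q^\sigma\big(Dq-(b,0)\big)$ is continuous and vanishes where $q=0$. Hence $q$ is a supersolution in $G$.

Suppose that the conclusion fails. By monotonicity, $u\leq\delta\beta r$ in $G$, and $u=0$ in $G\cap\{x\leq x_0-r\}$. On the other hand $q\geq\delta\beta r$ on $\partial G\cap\{x\geq x_0-r\}$. Theorem \ref{cp}(i) gives $u\leq q$ in $G$. Then $u(x_0,y_0)=0$, a contradiction.
\end{proof}

\section{Regularity of the Free Boundary}

In this section constants may depend on $m$, $d$, $\alpha$ and $c$.

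\subsection{Supercritical speed}

Here $c>c_*$, so that $b_0=\min b>0$.

\begin{thm}\label{nondeg}
The function $I$ is finite and Lipschitz, and there are constants $K,C$ such that
$$
C^{-1}\leq u_x\leq C,\qquad|D_yu|\leq Ku_x\qquad\hbox{in }\Omega(u).
$$
Moreover $|D^2u|\leq C/u$ in $\{0<u\leq2\}$.
\end{thm}
\begin{proof}
1. The function $b_0(x-x_0)_+$ solves the equation with the constant coefficient $b_0$, so it is a supersolution by Proposition \ref{perturb}(i). If $x_0$ is sufficiently negative, it lies above $u$ on $\{x=0\}$. By Theorem \ref{cp}, $u=0$ for $x\leq x_0$. Thus $I$ is bounded.

\medskip

2. By Lemma \ref{infinity} there is $X$ such that $u>0$, $u_x\geq c/2$ and $|D_yu|\leq c$ for $x\geq X-1$. Set
$$
K=2+\frac{2L}{cb_0}\max_yu(X,y),
$$
and for $0<\e\leq1/K$ consider the sup-convolution
$$
u^\e(x,y)=(1+L\e/b_0)\sup_{|h|\leq\e}u(x-K\e,y+h).
$$
For $x\geq X$ and $|h|\leq\e$ we have
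\begin{equation}\label{far}
u(x-K\e,y+h)\leq u(x,y)-(K/2-1)c\e .
\end{equation}
By the choice of $K$, this gives $u^\e\leq u$ on $\{x=X\}$. Now apply Theorem \ref{cp} to each of the subsolutions of Proposition \ref{perturb}(ii). We obtain $u^\e\leq u$ in $\{x\leq X\}$. Combining this with \eqref{far} and iterating, we arrive at
\begin{equation}\label{cone}
u(x-K|h|,y+h)\leq u(x,y)\quad\hbox{for all }(x,y)\in\mathcal C,\ h\in\R^d .
\end{equation}
Hence $I$ is $K$-Lipschitz and $|D_yu|\leq Ku_x$.

\medskip

3. We claim that
\begin{equation}\label{linear}
C_1^{-1}s\leq u(I(y_0)+s,y_0)\leq C_1s\quad\hbox{for }0<s\leq1,\ y_0\in\T^d.
\end{equation}
The upper bound is Lemma \ref{harnack} in a ball centered at $(I(y_0),y_0)$.

For the lower bound we use Lemma \ref{barrier} with
$$
r=s/2,\qquad\theta=\frac{1}{2K\sqrt d},\qquad x_0=I(y_0)+r/2,\qquad\beta=b_0 .
$$
For $y\in\overline\omega$ we have $K|y-y_0|\leq r/2$, so $I(y)\geq x_0-r$ and the hypotheses hold. Thus $u(x_0+r,y_1)\geq\delta b_0r$ for some $y_1\in\overline\omega$. By \eqref{cone}, $u(x_0+3r/2,y_0)\geq\delta b_0r$. Since $x_0+3r/2=I(y_0)+s$, the claim follows.

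\medskip

4. Let $P=(I(y)+s,y)$ with $0<s\leq\frac12$. By \eqref{linear}, $u$ is comparable to $s$ in the ball with center $P$ and radius $s/(2+2K)$. The rescaled pressure $s^{-1}u(P+s\,\cdot)$ solves the equation with a coefficient that is bounded and Lipschitz uniformly in $s$. Interior estimates give $|Du(P)|\leq C$ and $|D^2u(P)|\leq C/s$.

By \eqref{nondiv}, the function $v_x=\rho u_x\geq0$ solves
$$
\Delta v_x=\partial_x\Big(\frac{b}{(m-1)u}\,v_x\Big)\quad\hbox{in }\Omega(u).
$$
Let $\eta=1/(2C_1^2)$. By \eqref{linear}, $u$ increases by at least $s/(2C_1)$ along the segment from $(I(y)+\eta s,y)$ to $P$. So $u_x\geq1/(2C_1)$ at some point of this segment. We apply the Harnack inequality to $v_x$ along a chain of boundedly many balls, with radii comparable to $s$. This yields $u_x(P)\geq C^{-1}$.

The Harnack inequality also shows that $u_x>0$ throughout $\Omega(u)$. In $\{x\geq I(y)+\frac12\}$ the asserted bounds therefore follow from compactness and Lemma \ref{infinity}.
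\end{proof}

We now flatten the free boundary. Define $g$ on $[0,\infty)\times\T^d$ by
$$
u(g(z,y),y)=z\ \hbox{ for }z>0,\qquad g(0,y)=I(y).
$$
We write vectors as $p=(p_0,p')\in\R\times\R^d$, and $e_0=(1,0)$. By Theorem \ref{nondeg}, $g$ is Lipschitz, $|D^2g|\leq C/z$ for $0<z\leq2$, and $Dg$ takes values in a convex set
$$
\mathcal P=\{C^{-1}\leq p_0\leq C,\ |p'|\leq K\}.
$$
Test the equation $\dv\big(u^\sigma(Du-be_0)\big)=0$ with $\zeta(u(x,y),y)$, and change variables using $u_x=1/g_z$ and $D_yu=-D_yg/g_z$. The result is
\begin{equation}\label{hodo}
\dv\Big(z^\sigma\big(a(Dg)+be_0\big)\Big)=0\hbox{ in }\{z>0\},\qquad a(p)=\Big(-\frac{1+|p'|^2}{p_0},\ p'\Big).
\end{equation}
This equation is uniformly elliptic for $p\in\mathcal P$, apart from the weight, since
$$
Da(p)\xi\cdot\xi=\frac{\xi_0^2}{p_0^2}+\Big|\xi'-\frac{\xi_0}{p_0}p'\Big|^2 .
$$

Call a measurable matrix field $A$ {\it admissible} if it takes values in the closed convex hull of $Da(\mathcal P)$. Such fields are bounded and uniformly elliptic with fixed constants, and satisfy $(A\xi)'=\xi'$. We consider Lipschitz solutions $w$ of
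\begin{equation}\label{lin}
\dv\big(z^\sigma(A\,Dw+fe_0)\big)=0\quad\hbox{in }\{z>0\},
\end{equation}
with $A$ admissible and $f$ bounded. Since $\sigma>0$, cutting off with $\min\{z/\e,1\}$ shows that test functions need not vanish on $\{z=0\}$. Let $Q_R=[0,R)\times B_R$ and $S=[0,1]\times\T^d$.

\begin{lemma}\label{linearlemma}
There is $\gamma_0\in(0,1)$ such that the following statements hold.
\begin{itemize}
\item[(i)] If $w$ solves \eqref{lin} in $Q_R$, then
$$
[w]_{C^{\gamma_0}(Q_{R/2})}\leq CR^{-\gamma_0}\big(\osc_{Q_R}w+R\sup|f|\big).
$$
\item[(ii)] Let $0<\gamma<\gamma_0$ and $A,f\in C^\gamma(S)$. If $w\in C^{1,\gamma}(S)$ solves \eqref{lin} in $S$, then
$$
\|w\|_{C^{1,\gamma}(S)}\leq C\Big(\sup_S|w|+\|f\|_{C^\gamma(S)}+\|w\|_{C^{1,\gamma}(S\cap\{z\geq1/2\})}\Big),
$$
where $C$ also depends on $\gamma$ and on a bound for $\|A\|_{C^\gamma(S)}$.
\end{itemize}
\end{lemma}
\begin{proof}
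1. We use the De Giorgi--Nash--Moser theorem with a Muckenhoupt weight (\cite{FKS}; for nonsymmetric matrices see \cite[Theorem 6.6 and Chapter 15]{HKM}). It states the following. If $\mu\in A_2$, $\hat A$ is bounded and uniformly elliptic, and $\dv(\mu\hat A\,DW)=0$ in a ball $B_R$, then $\osc_{B_r}W\leq C(r/R)^{\gamma_0}\osc_{B_R}W$ for concentric balls with $r<R$. The constants depend only on the dimension, the ellipticity bounds and the $A_2$ constant of $\mu$.

Fix an integer $k\geq\sigma$. For $\zeta\in\R^{k+1}$ and $s\in\R$ set
$$
W(\zeta,y,s)=w(|\zeta|,y)+s\sup|f|,\qquad\mu=|\zeta|^{\sigma-k}\in A_2 .
$$
Let $\hat A$ act as $A$ on the span of $\zeta/|\zeta|$ and the $y$-directions, and as the identity on the angular directions. Let it send the unit vector $e_s$ to $\frac{f}{\sup|f|}\frac{\zeta}{|\zeta|}+Ne_s$, where the first term is omitted if $f\equiv0$. For a large fixed $N$, $\hat A$ is uniformly elliptic. Averaging test functions over the spheres $\{|\zeta|=z\}$ shows that $\dv(\mu\hat A\,DW)=0$. This proves (i).

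\medskip

2. For (ii) we use Simon's scaling method \cite{S}. By interpolation it suffices to prove the estimate with $\|w\|_{C^1(S)}$ in place of $\sup_S|w|$. If this fails, there are $w_k,A_k,f_k$ such that $A_k$ is bounded in $C^\gamma$, $[Dw_k]_{C^\gamma(S)}=1$, and the three terms on the right tend to zero.

Choose $P_k=(z_k,y_k)$ and $P_k'$ with
$$
|Dw_k(P_k)-Dw_k(P_k')|\geq\tfrac12r_k^\gamma,\qquad r_k=|P_k-P_k'|>0 .
$$
Then $r_k\to0$ and $\limsup z_k\leq\frac12$. Along a subsequence, $A_k(P_k)\to A_\infty$, and the functions
$$
\tilde w_k(P)=r_k^{-1-\gamma}\big(w_k(P_k+r_kP)-w_k(P_k)-r_kDw_k(P_k)\cdot P\big)
$$
converge in $C^1_{loc}$ to a function $\tilde w$. The limit is not affine and satisfies $[D\tilde w]_{C^\gamma}\leq1$.

Let $N_k=(A_kDw_k)_0+f_k$, which is bounded in $C^\gamma(S)$. Testing \eqref{lin} with $\varphi(y)(1-z/\e)_+$ and letting $\e\to0$ shows that $N_k=0$ on $\{z=0\}$. Put $\tau_k=z_k/r_k$ and $\tilde N_k(P)=r_k^{-\gamma}N_k(P_k+r_kP)$. Then
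$$
\partial_z\tilde N_k+\frac{\sigma}{z+\tau_k}\tilde N_k+\Delta_y\tilde w_k=0,\qquad|\tilde N_k|\leq C(z+\tau_k)^\gamma .
$$
Moreover $\tilde N_k-\tilde N_k(0)\to(A_\infty D\tilde w)_0$ locally uniformly, because $\sup|Dw_k|\to0$ and $\|f_k\|_{C^\gamma}\to0$.

If $\tau_k\to\infty$, the middle term of the equation tends to zero. So $\dv(A_\infty D\tilde w)=0$ in $\R^{d+1}$. As $D\tilde w$ grows sublinearly, $\tilde w$ is affine, a contradiction.

Otherwise we may assume that $\tau_k$ converges. After a translation, $\tilde w$ solves \eqref{lin} in $\{z>0\}$ with $A=A_\infty$ and with $f$ constant. For each $h$, the difference $\tilde w(z,y+h)-\tilde w(z,y)$ solves \eqref{lin} with $f=0$ and is $O(R^\gamma)$ in $Q_R$. By (i) it is constant. Hence $D_y\tilde w$ is constant. The equation then says that $z^\sigma\big((A_\infty D\tilde w)_0+f\big)$ is independent of $z$, and so it is zero. Thus $\tilde w_z$ is constant as well, again a contradiction.
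\end{proof}

\begin{thm}\label{smooth}
We have $g\in C^{1,\gamma_0}(S)$. If $\alpha\in C^\infty$, then $g\in C^\infty(S)$.
\end{thm}
\begin{proof}
1. Let $\delta_h$ denote the difference quotient with step $h$ in one of the variables $y_j$. By \eqref{hodo}, $w=\delta_hg$ solves \eqref{lin} with
\begin{equation}\label{averaged}
A=\int_0^1Da\big(Dg+th\,\delta_hDg\big)\,dt,\qquad f=\delta_hb .
\end{equation}
Here $A$ is admissible, $|w|\leq K$ and $|f|\leq L$. Lemma \ref{linearlemma}(i) and the bound on $D^2g$ away from $\{z=0\}$ give $D_yg\in C^{\gamma_0}([0,2]\times\T^d)$. In particular $I\in C^{1,\gamma_0}$.

\medskip

2. The derivative $w=g_{y_j}$ solves
$$
\dv(z^\sigma A\,Dw)=-\sigma z^{\sigma-1}b_{y_j},\qquad A=Da(Dg),\quad|DA|\leq C/z .
$$
The interior gradient estimate \cite[Theorem 8.32]{GT}, in balls of radius $z/2$, gives $|Dw|\leq C(z^{\gamma_0-1}+L)$ in $S$. We may therefore integrate \eqref{hodo} in $z$ starting from $0$:
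\begin{equation}\label{ode}
\frac{1+|D_yg|^2}{g_z}=b+z^{-\sigma}\int_0^zs^\sigma\Delta_yg(s,y)\,ds .
\end{equation}
Differentiating in $z$, we get $|g_{zz}|\leq Cz^{\gamma_0-1}$. Thus $|D^2g|\leq Cz^{\gamma_0-1}$ in $S$, which implies $g\in C^{1,\gamma_0}(S)$.

\medskip

3. Now let $\alpha\in C^\infty$, so that $g$ is smooth in $\{z>0\}$, and fix $\gamma<\gamma_0$. We show by induction on $k$ that
\begin{equation}\label{induction}
D\partial_y^\beta g\in C^\gamma(S)\quad\hbox{for }|\beta|\leq k .
\end{equation}
Step 2 is the case $k=0$. It shows that $A$ and $f$ in \eqref{averaged} are bounded in $C^\gamma(S)$ uniformly in $h$. So Lemma \ref{linearlemma}(ii) gives the case $k=1$.

Assume \eqref{induction} for some $k\geq1$, and let $|\beta|=k$. Then $\partial_y^\beta g$ solves \eqref{lin} with $A=Da(Dg)$ and $f=f_\beta$, where $f_\beta$ is a smooth function of $y$ and of the $D\partial_y^{\beta'}g$ with $|\beta'|<k$. Hence $\delta_h\partial_y^\beta g$ is uniformly bounded and solves \eqref{lin} with the same $A$ and with
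$$
f=\delta_hf_\beta+\Big((\delta_hA)\,D\partial_y^\beta g(z,y+he_j)\Big)_0 .
$$
By \eqref{induction}, this $f$ is bounded in $C^\gamma(S)$ uniformly in $h$. Lemma \ref{linearlemma}(ii) yields \eqref{induction} for $k+1$.

\medskip

4. The right side of \eqref{ode} equals $b+z\int_0^1s^\sigma\Delta_yg(sz,y)\,ds$, and it is bounded away from zero. Suppose that $\partial_z^i\partial_y^\beta g$ is continuous in $S$ for all $\beta$ and all $i\leq k$. Solving \eqref{ode} for $g_z$, we see that the same holds for $i\leq k+1$. Starting from step 3, we conclude that $g\in C^\infty(S)$.
\end{proof}

The map $(z,y)\mapsto(g(z,y),y)$ is the inverse of $(x,y)\mapsto(u(x,y),y)$, and $I=g(0,\cdot)$. So Theorems \ref{nondeg} and \ref{smooth} prove part (a) of the Main Theorem. Setting $z=0$ in \eqref{ode}, we also see that the free boundary condition holds classically:
$$
u_x=\frac{c+\alpha}{1+|DI|^2}\quad\hbox{on }\Gamma(u).
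$$

\subsection{Critical and subcritical speeds}

We begin with part (b) of the Main Theorem.

\begin{prop}
If $b(y_0)<0$, then $I(y_0)=-\infty$. If $b(y_0)=0$ and $I(y_0)$ is finite, then $u(I(y_0)+s,y_0)\leq Cs^2$ for $s>0$.
\end{prop}
\begin{proof}
Let $\omega$ be a ball around $y_0$ on which $b<0$. Since $\rho_x\geq0$, the function $v\geq0$ is superharmonic in $\R\times\omega$. It is positive for large $x$, and hence everywhere in $\R\times\omega$. The second statement is Lemma \ref{harnack} at the point $(I(y_0),y_0)$, since $|b(y)|\leq L|y-y_0|$.
\end{proof}

It remains to prove part (c). There $c=c_*=-\alpha(0)$, so that $\Lambda^{-1}|y|^2\leq b\leq\Lambda|y|^2$.

\begin{thm}
Under the hypotheses of part (c), $I(0)$ is finite. If the wave is translated so that $I(0)=0$, then
$$
C^{-1}|y|\leq I(y)\leq C|y|\hbox{ on }\T^d,\qquad C^{-1}x^3\leq u(x,0)\leq Cx^3\hbox{ for small }x>0 .
$$
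\end{thm}
\begin{proof}
1. We first show, by a reflection argument (see \cite{BN}), that
\begin{equation}\label{axis}
u(x,y)\leq u(x,0)\quad\hbox{in }\mathcal C .
\end{equation}
Fix $j$ and $0<h<\frac12$. Let $\omega=\{h<y_j<h+\frac12\}$, and let $y^*$ be obtained from $y$ by replacing $y_j$ with $2h-y_j$. For $y\in\omega$, the coordinate $y_j^*$ is closer to $\Z$ than $y_j$ is, so $b(y^*)\leq b(y)$.

By Proposition \ref{perturb}(i), $u(x+s,y^*)$ is a supersolution in $\R\times\omega$ for each $s>0$. It lies above $u$ on $\R\times\partial\omega$, where $y^*=y$. By Lemma \ref{infinity} it also lies above $u$ for large $x$. Applying Theorem \ref{cp}(i) and letting $s\to0$, we get $u(x,y)\leq u(x,y^*)$ for $y\in\omega$. For $0<y_j<1$, the choice $h=y_j/2$ shows that replacing $y_j$ by $0$ does not decrease $u$. This proves \eqref{axis}.

\medskip

2. Define $r=r(x)$ by $u(x,0)=r^3$, and choose $x_1$ with $r(x_1)=1$. Fix $\e\in(0,\frac12)$ with $32C_H\Lambda\e^3\leq1$. Let $x\leq x_1$ be a point with $r>0$. Lemma \ref{harnack}, in the ball with center $(x,0)$ and radius $\e r$, gives
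\begin{equation}\label{core}
u(x,y)\geq\frac{r^3}{2C_H}\quad\hbox{for }|y|<\e r .
\end{equation}
Hence $V(x)\geq C^{-1}r^\nu$, where $\nu=3(\sigma+1)+d$.

By \eqref{axis} and \eqref{core}, the mass of $\rho(x,\cdot)$ in $\{|y|<\e r/2\}$ is at most $C$ times its mass in $\{\e r/2<|y|<\e r\}$. Since the flux vanishes, we obtain
$$
V\leq r^3\int\rho\,dy\leq Cr^3\int_{|y|>\e r/2}\rho\,dy\leq Cr\int b\rho\,dy=CrV'\leq CV^{1/\nu}V'.
$$
Thus $(V^{1/\nu})'\geq C^{-1}$ on $\{x\leq x_1:V(x)>0\}$, and so $V$ vanishes for sufficiently negative $x$. Translate the wave so that $\{V>0\}=(0,\infty)$. Then $I\geq0$, and $I(0)=0$ by \eqref{axis}. Moreover
\begin{equation}\label{massbelow}
V(x)\geq C^{-1}x^\nu\quad\hbox{for }0<x\leq x_1 .
\end{equation}

\medskip

3. Lemma \ref{harnack} at the origin, together with \eqref{axis}, gives
\begin{equation}\label{cubic}
u(x,y)\leq u(x,0)\leq Cx^3\quad\hbox{for }x>0 .
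\end{equation}
Let $y_0\neq0$, and suppose that $I(y_0)<s\leq|y_0|/(2\sqrt d)$. On the cube with center $y_0$ and side $2s$ we have $b\geq|y_0|^2/(4\Lambda)$. Also $u(0,\cdot)=0$ and $u(s,y_0)>0$. Lemma \ref{barrier}, with $\theta=1$ and $x_0=r=s$, and \eqref{cubic} yield
$$
\delta\,\frac{|y_0|^2}{4\Lambda}\,s\leq\max_yu(2s,y)\leq Cs^3 .
$$
So $s\geq C^{-1}|y_0|$. It follows that $I(y)\geq C^{-1}|y|$ on $\T^d$.

\medskip

4. By step 3, $u(x,\cdot)$ is supported in $\{|y|\leq Cx\}$. Therefore $V(x)\leq Cx^du(x,0)^{\sigma+1}$. Comparing with \eqref{massbelow}, we find that $u(x,0)\geq C^{-1}x^3$ for $0<x\leq x_1$. Now \eqref{core} shows that $u(x,y)>0$ when $0<x\leq x_1$ and $|y|<C^{-1}x$. Hence $I(y)\leq C|y|$ for small $|y|$. Since $I$ is bounded from above, the same bound holds on all of $\T^d$ with a larger constant.
\end{proof}

\end{document}
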